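# The Mean-Field and Classical Limit of Coulomb Systems for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ quantum particles in a factorized mixed state, with mean-field Coulomb or Newtonian interaction and no cutoff. We prove that, if $h\to0$ and $Nh^6\to\infty$, the $N$-body dynamics satisfies the Casimir inequalities of the Vlasov equation at all times. We deduce that the convergence to energy-minimizing steady states of the Vlasov–Poisson system is uniform in time. These states are not thermal, and yet they never relax. The results survive any symmetric perturbation of the Hamiltonian of norm $o(N)$, and in this form the threshold $h=N^{-1/6}$ is sharp.

## Introduction

Take $N$ classical particles of unit mass, with Hamiltonian

$$\sum_{i=1}^N\Big(\frac{|v_i|^2}{2}+V(x_i)\Big)+\frac1N\sum_{i<j}\varphi(x_i-x_j).\tag{1}$$

For smooth $\varphi$ and independent initial data, the law of one particle converges as $N\to\infty$ to the solution of the Vlasov equation [2]

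$$\partial_tf+v\cdot\nabla_xf-\nabla(V+\varphi*\rho_f)\cdot\nabla_vf=0,\qquad \rho_f=\int f\,dv.\tag{2}$$

The same equation arises from the $N$-body Schrödinger equation when the effective Planck constant $h$ tends to zero together with $1/N$. This goes back to Narnhofer and Sewell [3]. Graffi, Martinez and Pulvirenti [1] treated factorized states, smooth potentials and any relation between $h$ and $N$. Later work has weakened the assumptions on $\varphi$: see [4], [5], [6] for the quantum problem and [7], [8] for recent classical results.

These theorems concern a fixed time interval, and there is a good reason for this. Equation (2) conserves all the Casimir functionals $\int\Phi(f)$, and so it has infinitely many stable steady states. The system (1) is not expected to have such conservation laws. Collisions should drive a plasma to a Maxwellian, and a gravitating cluster to evaporation and collapse, in a time of order $N$ up to logarithms. For smooth forces, some stable states have been followed for times that are small powers of $N$ [9], while unstable ones can be left in a time of order $\log N$ [10]. The time-uniform results known to us rely on dispersion, as in [11], or on being close to a ground state or a Gibbs state.

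We show that in the quantum case the long-time picture depends on the law $h=h(N)$. If $h\gg N^{-1/6}$, the Casimir inequalities hold for all times, for every bounded initial distribution and every symmetric Hamiltonian. As a consequence, the joint limit is uniform in time at the energy-decreasing equilibria of a confined plasma and at the polytropic models of stellar dynamics, with the exact potential $\pm1/|x|$. If $h\ll N^{-1/6}$, we show that this protection disappears.

We do not derive the three-dimensional Vlasov–Poisson system for general data and arbitrary $h$. That question contains the classical one, which remains open [8]. The Kac scaling $h\sim1/N$ of [1] lies below our threshold.

The method rests on permutation symmetry. The Young diagram of the state is an exact constant of the motion. For a factorized state its rows reproduce the spectrum of the one-particle density matrix. This was found in [12], and a dimension-free error bound is due to O'Donnell and Wright [13]. The conserved diagram then acts as a generalized Pauli principle. The link between highest weights and classical limits on coadjoint orbits is well known [14], and so is the energy–Casimir method for the limit equations [15], [16], [17]. What is new here is to combine them into estimates for the $N$-body dynamics that are uniform in $t$, $N$ and $h$.

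## 1. Problem and results

Let $0<h\le1$ and $N\ge2$. On $L^2(\mathbb R^{3N})$ consider the operator

$$H_N=\sum_{i=1}^N\Big(-\frac{h^2}{2}\Delta_i+V(x_i)\Big)+\frac{\kappa}{N}\sum_{i<j}\frac1{|x_i-x_j|},\tag{1.1}$$

defined by its quadratic form. We treat two cases.

**(P)** $\kappa\ge0$, and $V\ge0$ is $C^2$, has bounded second derivatives and tends to infinity at infinity.

**(G)** $\kappa=-1$ and $V=0$.

The dynamics is generated by $H_N+B_N$, where $B_N$ is a bounded self-adjoint operator commuting with the permutations of the particles. We put $b=\|B_N\|/N$. The main case is $B_N=0$.

For $z=(x,v)\in\mathbb R^6$ let $|z\rangle$ be the coherent state $(\pi h)^{-3/4}e^{-|y-x|^2/2h+iv\cdot y/h}$. With $\omega=(2\pi h)^3$ one has $\int|z\rangle\langle z|\,dz=\omega\mathbf 1$. Throughout, $f_0$ is a bounded, compactly supported probability density on $\mathbb R^6$. The state of the system is

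$$\Gamma(t)=e^{-it(H_N+B_N)/h}\,\varrho^{\otimes N}e^{it(H_N+B_N)/h},\qquad \varrho=\int f_0(z)\,|z\rangle\langle z|\,dz.\tag{1.2}$$

*Remark.* Write $\varrho$ as the partial trace of a pure state $\psi$ with an internal degree of freedom on which the Hamiltonian does not act. Then (1.2) is the spatial part of the evolution of the multi-component Bose condensate $\psi^{\otimes N}$.

We describe $\Gamma(t)$ by its Husimi function

$$Q^N(t,z_1,\dots,z_N)=\omega^{-N}\langle z_1,\dots,z_N|\Gamma(t)|z_1,\dots,z_N\rangle.\tag{1.3}$$

This is a symmetric probability density, and $Q^j$ denotes its $j$-particle marginal. The latter is the $j$-particle Wigner function convolved with a Gaussian of variance $h/2$. Against a test function the two differ by $O(h)$, uniformly over all states. Our convergence statements therefore hold for Wigner functions as well, in the sense of distributions.

For a probability density $f$ set

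$$m_f(s)=\sup_{|A|\le s}\int_Af,\qquad\text{so that}\qquad\int(f-y)_+\,dz=\sup_{s\ge0}\big(m_f(s)-ys\big)\quad(y\ge0).\tag{1.4}$$

The function $m_f$ is invariant under the Vlasov flow and controls all convex Casimirs. Indeed, let $\Phi$ be convex and $C^1$, with $\Phi(0)=0$. Integrating (1.4) against $d\Phi'(y)$ gives

$$m_g\le m_f+\delta\quad\Longrightarrow\quad\int\Phi(g)\le\int\Phi(f)+\delta\big(\Phi'(\|g\|_\infty)-\Phi'(0)\big).\tag{1.5}$$

The small parameter of the paper is

$$\varepsilon=(Nh^6)^{-1/2}.$$

**Theorem 1.1.** *Replace $H_N+B_N$ in (1.2) by any self-adjoint operator commuting with permutations. For all $t\in\mathbb R$ and $s\ge0$,*

$$m_{Q^1(t)}(s)\le m_{f_0}(s)+C\varepsilon,\qquad\|Q^1(t)\|_\infty\le\|f_0\|_\infty+C\varepsilon,\tag{1.6}$$

*where $C$ depends only on the measure of the support of $f_0$.*

We turn to the steady states. Put

$$D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad\mathcal E(f)=\int\Big(\frac{|v|^2}{2}+V\Big)f\,dz+\frac\kappa2D(\rho_f).$$

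In case (P), an *energy-decreasing equilibrium* is a probability density of the form

$$f_*=F(e),\qquad e(x,v)=\frac{|v|^2}2+V(x)+\kappa\,(|\cdot|^{-1}*\rho_{f_*})(x),\tag{1.7}$$

where $F\ge0$ is bounded, non-increasing, and vanishes on some half-line $[E_0,\infty)$. It is a steady solution of (2). No regularity of $F$ is required.

**Theorem 1.2.** *Assume (P), and let $f_*$ be an energy-decreasing equilibrium. Put $\delta_0=\|f_0-f_*\|_1+|\mathcal E(f_0)-\mathcal E(f_*)|$. Then for $1\le j\le N/2$,*

$$\sup_{t\in\mathbb R}\big\|Q^j(t)-f_*^{\otimes j}\big\|_{L^1}\le Cj\Big(\delta_0+h+\varepsilon+b+\frac jN\Big)^{1/2}.\tag{1.8}$$

*The constant depends only on $f_*$, $V$, $\kappa$ and the measure of the support of $f_0$.*

Thus for $f_0=f_*$, $B_N=0$ and $N^{-1/6}\ll h\ll1$, chaos propagates in $L^1$, uniformly for all times, towards a state that is not Maxwellian.

In case (G), fix $0<k<3/2$ and let

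$$\mathcal H(f)=\mathcal E(f)+\int\Phi(f),\qquad\Phi(f)=f^{1+1/k}.\tag{1.9}$$

This functional is considered on probability densities with finite kinetic energy and finite $\int\Phi(f)$. We use the following theorem of Guo and Rein [16]:

*The infimum $\mathcal H_*$ is finite. Every minimizing sequence has a subsequence which, after translations in $x$, converges weakly in $L^{1+1/k}$ to a minimizer.*

The set $\mathcal M$ of minimizers is translation invariant. It consists of bounded, compactly supported steady states, the polytropes.

Since the centre of mass spreads, the natural object here is the empirical measure $\mu_N=\frac1N\sum_i\delta_{z_i}$, with $(z_1,\dots,z_N)$ distributed according to $Q^N(t)$. Distances are taken in the norm $\|\nu\|^2=\iint e^{-|z-z'|^2}d\nu\,d\nu$, which metrizes weak convergence of probability measures.

**Theorem 1.3.** *Assume (G), and let $N\to\infty$ with $h\to0$, $Nh^6\to\infty$ and $b\to0$. For every $f_0$, the mean kinetic energy per particle is bounded uniformly in $t$ and $N$. Moreover, for every $\delta>0$ there is $\delta'>0$ such that $\mathcal H(f_0)\le\mathcal H_*+\delta'$ implies*

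$$\limsup_{N\to\infty}\ \sup_{t\in\mathbb R}\ \mathbb E\,\operatorname{dist}(\mu_N,\mathcal M)\le\delta.\tag{1.10}$$

*In particular, the left-hand side vanishes when $f_0\in\mathcal M$.*

Finally, the condition on $Nh^6$ cannot be removed.

**Theorem 1.4.** *Let $\kappa=0$ and $V=|x|^2/2$, and let $f_0=f_*$ be any energy-decreasing equilibrium. Suppose that $N\to\infty$ and $Nh^6\to0$. There are operators $B_N$ as above, with $b\to0$, for which the law of $e$ under $Q^1(1)$ converges to its law under a truncated Maxwellian different from $f_*$. In particular $Q^1(1)$ does not converge to $f_*$.*

These $B_N$ are true $N$-body operators. Relaxation below the threshold is also expected for $B_N=0$ and $\kappa\ne0$, but we do not prove it.

## 2. The permutation group and its conserved quantities

Let $\mathfrak h=L^2(\mathbb R^3)$. For a one-particle operator $A$ we write $A^{(i)}$ for its action on the $i$-th particle. We need the following known facts; see [18] for 1) and 2).

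1) One has $\mathfrak h^{\otimes N}=\bigoplus_\lambda\mathfrak H_\lambda$. Here $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ runs over the Young diagrams with $N$ boxes, and $\mathfrak H_\lambda$ is the corresponding isotypic component for the symmetric group $S_N$. The projections $\Pi_\lambda$ are linear combinations of permutations, so they commute with every symmetric operator. Under a subgroup $S_{N-K}$, the space $\mathfrak H_\lambda$ contains only types $\mu\subset\lambda$.

2) On $\mathfrak H_\lambda$, the number of particles in a subspace of $\mathfrak h$ of dimension $r$ is at most $\lambda_1+\dots+\lambda_r$. This is the statement that every weight is dominated by the highest weight. Let $A\ge0$ be trace class, with eigenvalues $a_1\ge a_2\ge\dots$. Summation by parts gives

$$\sum_{i=1}^NA^{(i)}\le\sum_r\lambda_ra_r\qquad\text{on }\mathfrak H_\lambda.\tag{2.1}$$

3) Let $p_1\ge p_2\ge\dots$ be the eigenvalues of a density matrix $\varrho$, and give $\lambda$ the probability $P(\lambda)=\operatorname{Tr}\Pi_\lambda\varrho^{\otimes N}$. This is the law of the Robinson–Schensted shape of a word of $N$ independent letters with distribution $(p_r)$. By the truncated spectrum estimate of [13], there is an absolute constant $C$ such that

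$$\mathbb E\sum_{r\le n}\Big|\frac{\lambda_r}N-p_r\Big|\le\frac{Cn}{\sqrt N}\qquad\text{for all }n\ge1.\tag{2.2}$$

The estimate is stated there in finite dimension, with a constant independent of the dimension. It extends to $\mathfrak h$ because $P$ depends continuously on $\varrho$ in trace norm.

We now apply these facts to (1.2). By 1),

$$\Gamma(t)=\sum_\lambda P(\lambda)\,\Gamma_\lambda(t),\tag{2.3}$$

where $P(\lambda)$ does not depend on $t$. Each $\Gamma_\lambda(t)$ is a symmetric state supported in $\mathfrak H_\lambda$, and it evolves on its own.

Fix $t$. Draw $\lambda$ with law $P$, and then draw $(z_1,\dots,z_N)$ according to the Husimi function of $\Gamma_\lambda(t)$. The points are exchangeable given $\lambda$, and their overall law is $Q^N(t)$. Let

$$q_K=\text{the conditional density of }z_{K+1}\text{ given }\lambda,z_1,\dots,z_K.$$

Then $\mathbb E\,q_K=Q^1(t)$ for every $K$.

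Let $s_0=|\operatorname{supp}f_0|$ and $n_0=\lceil s_0/\omega\rceil$, and define

$$\Delta_\lambda=\sum_{r\le n_0}\Big|\frac{\lambda_r}N-p_r\Big|,\qquad\theta_\lambda=\frac{\lambda_1}{N\omega},\qquad T_\lambda(t)=\operatorname{Tr}\Gamma_\lambda(t)\Big(-\frac{h^2}2\Delta_1\Big).$$

Since $p_1\le\omega\|f_0\|_\infty$, estimate (2.2) gives

$$\mathbb E\,\Delta_\lambda\le C\varepsilon,\qquad\mathbb E\,(\theta_\lambda-\|f_0\|_\infty)_+\le C\varepsilon.\tag{2.4}$$

This is where the power $h^6$ enters.

The estimates needed in the convergence proofs are collected in the next statement, which is proved in Section 4.

**Proposition 2.1.** *For every $t$ and $0\le K\le N/2$, almost surely,*

$$m_{q_K}\le m_{f_0}+\Delta_\lambda+\frac{2K}N,\qquad\|q_K\|_\infty\le\frac N{N-K}\,\theta_\lambda.\tag{2.5}$$

*Moreover, for every $a>0$ and every nonnegative even $w\in L^{5/2}(\mathbb R^3)$,*

$$\operatorname{Tr}\Gamma_\lambda(t)\,w(x_1-x_2)\le a\,T_\lambda(t)+C\,\theta_\lambda\,a^{-3/2}\int w^{5/2},\tag{2.6}$$

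*with an absolute constant $C$.*

The point of (2.5) is that it holds after conditioning on other particles. No correlation built up by the dynamics can defeat it.

## 3. Convergence

Theorem 1.1 follows at once by taking the expectation of (2.5) with $K=0$ and using (2.4).

For the other two theorems we split the potential. For $\eta>0$ write

$$\frac1{|x|}=g_\eta(x)+w_\eta(x),\qquad g_\eta(x)=\int_0^{1/\eta}e^{-s|x|}\,ds,\qquad w_\eta(x)=\frac{e^{-|x|/\eta}}{|x|}.\tag{3.1}$$

The kernel $g_\eta$ is positive definite, with $0\le g_\eta\le g_\eta(0)=1/\eta$ and $|\nabla g_\eta|\le\eta^{-2}$. Also $\int w_\eta=4\pi\eta^2$ and $\int w_\eta^{5/2}=C\eta^{1/2}$.

Let $G_h$ be the centred Gaussian on $\mathbb R^3$ with variance $h/2$ in each coordinate. Passing from a state to its Husimi function adds $3h/4$ to the kinetic energy per particle and convolves the position density with $G_h$ in each variable. The same happens in passing from $f_0$ to $\varrho$. Hence

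$$\frac1N\operatorname{Tr}\varrho^{\otimes N}H_N=\int\Big(\frac{|v|^2}2+V*G_h\Big)f_0\,dz+\frac{3h}4+\frac{\kappa(N-1)}{2N}D(\rho_{f_0}*G_h).\tag{3.2}$$

In case (P) this is at most $\mathcal E(f_0)+Ch$. In case (G) it converges to $\mathcal E(f_0)$.

### The plasma

We first prove a quantitative rearrangement inequality, of the type introduced by Marchioro and Pulvirenti [15].

**Lemma 3.1.** *Let $f_*$ be as in (1.7), and let $q$ be a probability density with $m_q\le m_{f_*}+\delta$, where $\delta\ge0$. Then*

$$\|q-f_*\|_1^2\le C\Big(\int e\,(q-f_*)\,dz+E_0\delta\Big),\tag{3.3}$$

*with $C$ depending only on $f_*$ and $V$.*

*Proof.* We may assume $\int eq<\infty$. Note that $e\ge0$. Integrating first in $v$, we find $L$ such that

$$|\{E-\tau<e\le E\}|\le L\tau\qquad\text{for }E\le E_0,\ \tau>0.$$

For $y>0$ we have $\{f_*>y\}=\{e<E(y)\}$ up to a null set, where $E(y)\in[0,E_0]$ is non-increasing in $y$. Put

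$$A_y=\{f_*>y\}\setminus\{q>y\},\qquad A'_y=\{q>y\}\setminus\{f_*>y\}.$$

Then $\int_{A'_y}e\ge E(y)|A'_y|$. The bound on the energy shells gives

$$\int_{A_y}(E(y)-e)\ge\int_0^\infty(|A_y|-L\tau)_+\,d\tau=\frac{|A_y|^2}{2L}.$$

Let $d(y)=|\{q>y\}|-|\{f_*>y\}|=|A'_y|-|A_y|$. By the layer-cake formula,

$$\int e\,(q-f_*)\ge\int_0^\infty E(y)\,d(y)\,dy+\frac1{2L}\int_0^\infty|A_y|^2\,dy.\tag{3.4}$$

Now $\int_0^\infty d=0$, and by (1.4),

$$\int_y^\infty d=\int(q-y)_+-\int(f_*-y)_+\le\delta.$$

The function $E_0-E(y)$ is non-decreasing with values in $[0,E_0]$. So the first term on the right of (3.4) is at least $-E_0\delta$. Finally,

$$\|q-f_*\|_1=2\int_0^{\|f_*\|_\infty}|A_y|\,dy,$$

and the Cauchy–Schwarz inequality gives (3.3). ∎

*Proof of Theorem 1.2.* Write $\rho_*=\rho_{f_*}$ and $U_*=|\cdot|^{-1}*\rho_*$, and let $\hat e=-\frac{h^2}2\Delta+V+\kappa U_*$. Then

$$\frac{H_N}N=\frac1N\sum_i\hat e^{(i)}-\frac\kappa2D(\rho_*)+\frac\kappa2\mathcal F,$$

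$$\mathcal F=\frac1{N^2}\sum_{i\ne j}\frac1{|x_i-x_j|}-\frac2N\sum_iU_*(x_i)+D(\rho_*).$$

We bound $\mathcal F$ by Onsager's argument, inserting (3.1). The part containing $g_\eta$ is at least $-1/(N\eta)$, by positive definiteness. The part containing $w_\eta$ is at least $-8\pi\eta^2\|\rho_*\|_\infty$. With $\eta=N^{-1/3}$ we obtain $\mathcal F\ge-CN^{-2/3}$.

The mean value of $H_N+B_N$ is conserved. So (3.2) gives, for all $t$,

$$\operatorname{Tr}\Gamma(t)\,\hat e^{(1)}\le\mathcal E(f_0)+\frac\kappa2D(\rho_*)+2b+C(h+N^{-2/3}).$$

We have $V*G_h\le V+Ch$, and $U_**G_h\le U_*$ because $U_*$ is superharmonic. Hence

$$\int e\,Q^1(t)\le\operatorname{Tr}\Gamma(t)\,\hat e^{(1)}+Ch.$$

Since $\int ef_*=\mathcal E(f_*)+\frac\kappa2D(\rho_*)$ and $N^{-2/3}\le\varepsilon$, it follows that

$$\int e\,(Q^1(t)-f_*)\le C(\delta_0+h+\varepsilon+b).\tag{3.5}$$

By (2.5), Lemma 3.1 applies to $q_K$ with $\delta=\|f_0-f_*\|_1+\Delta_\lambda+2K/N$. Take expectations, and use $\mathbb E\,q_K=Q^1(t)$, (2.4) and (3.5). The result is

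$$\mathbb E\,\|q_K-f_*\|_1^2\le C\Big(\delta_0+h+\varepsilon+b+\frac KN\Big).\tag{3.6}$$

Given $\lambda$, the density of $(z_1,\dots,z_j)$ is the product of the conditional densities $q_0,\dots,q_{j-1}$. Replacing them by $f_*$ one at a time, starting from the last, we get

$$\|Q^j(t)-f_*^{\otimes j}\|_1\le\sum_{K=0}^{j-1}\mathbb E\,\|q_K-f_*\|_1.$$

Together with (3.6), this proves (1.8). ∎

### The gravitating system

Here the interaction has the unfavourable sign. We use an elementary finite form of de Finetti's theorem, in the spirit of [19].

**Lemma 3.2.** *Let $z_1,\dots,z_N$ be exchangeable, let $1\le K\le N/2$, and let $q$ be the law of $z_{K+1}$ given $z_1,\dots,z_K$. Let $g(z-z')\ge0$ be a continuous positive semidefinite kernel, with associated seminorm $\|\cdot\|_g$. Then*

$$\mathbb E\,g(z_1-z_2)\le\mathbb E\,\|q\|_g^2+\frac{g(0)}K,\qquad\mathbb E\,\|\mu_N-q\|_g\le3\Big(\frac{g(0)}K\Big)^{1/2}.\tag{3.7}$$

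*Proof.* Let $c=\mathbb E\,g(z_1-z_2)\in[0,g(0)]$, and let $\mu_K$ be the empirical measure of the first $K$ points. Exchangeability gives

$$\mathbb E\langle q,\mu_K\rangle_g=c,\qquad\mathbb E\|\mu_K\|_g^2=c+\frac{g(0)-c}K.$$

Therefore

$$0\le\mathbb E\|q-\mu_K\|_g^2=\mathbb E\|q\|_g^2-c+\frac{g(0)-c}K,$$

which gives the first claim.

Next, $q$ is the conditional expectation of the empirical measure of the last $N-K$ points. By Jensen's inequality, $\mathbb E\|q\|_g^2\le c+g(0)/(N-K)$. Hence $\mathbb E\|q-\mu_K\|_g^2\le2g(0)/K$. A direct computation gives $\mathbb E\|\mu_N-\mu_K\|_g^2\le g(0)/K$, and the second claim follows. ∎

*Proof of Theorem 1.3.* All terms $o(1)$ below are uniform in $t$. Let

$$E_\lambda=\frac1N\operatorname{Tr}\Gamma_\lambda(t)(H_N+B_N).$$

This number does not depend on $t$, and $\mathbb E\,E_\lambda\to\mathcal E(f_0)$ by (3.2). We have

$$T_\lambda(t)\le E_\lambda+b+\frac12\operatorname{Tr}\Gamma_\lambda(t)\,(g_\eta+w_\eta)(x_1-x_2).\tag{3.8}$$

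First take $\eta=1$, and use (2.6) with $a=1$. For $b\le1$ this gives

$$0\le T_\lambda(t)\le2E_\lambda+C(1+\theta_\lambda).\tag{3.9}$$

By (2.4), $\mathbb E\,T_\lambda(t)$ is bounded uniformly in $t$ and $N$. This is the first assertion.

Now take $\eta=h^{1/8}$, $K=\lfloor\sqrt N\rfloor$ and $q=q_K$. By (2.6) with $a=\eta^{1/5}$,

$$\operatorname{Tr}\Gamma_\lambda(t)\,w_\eta(x_1-x_2)\le C\eta^{1/5}\big(T_\lambda(t)+\theta_\lambda\big).$$

Replacing the quantum mean of $g_\eta(x_1-x_2)$ by its Husimi mean costs at most $Ch^{1/2}\eta^{-2}$. Apply Lemma 3.2 given $\lambda$, and use $g_\eta\le1/|x|$. We obtain

$$\operatorname{Tr}\Gamma_\lambda(t)\,g_\eta(x_1-x_2)\le\mathbb E\,[D(\rho_q)\,|\,\lambda]+\frac1{K\eta}+Ch^{1/4}.$$

The conditional mean of the kinetic energy of $q$ is $T_\lambda(t)+3h/4$. Also $K\eta\to\infty$, because $Nh^6\to\infty$. Thus (3.8) becomes

$$\mathbb E\,[\mathcal E(q)\,|\,\lambda]\le E_\lambda+o(1)\big(1+T_\lambda(t)+\theta_\lambda\big),\tag{3.10}$$

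where $o(1)$ does not depend on $\lambda$.

Let $\mathcal G=\{\theta_\lambda\le\|f_0\|_\infty+1\}$. By (2.4),

$$P(\mathcal G^c)\to0,\qquad\mathbb E\,[\mathbf 1_{\mathcal G^c}\theta_\lambda]\to0.$$

So (3.9) gives $\mathbb E\,[\mathbf 1_{\mathcal G^c}E_\lambda]\ge-o(1)$. Averaging (3.10) over $\mathcal G$, we find

$$\mathbb E\,[\mathbf 1_{\mathcal G}\,\mathcal E(q)]\le\mathcal E(f_0)+o(1).$$

On $\mathcal G$, (2.5) and (1.5) give

$$\int\Phi(q)\le\int\Phi(f_0)+\Phi'(2\|f_0\|_\infty+2)\Big(\Delta_\lambda+\frac{2K}N\Big).$$

Adding these two estimates,

$$\mathbb E\,\big[\mathbf 1_{\mathcal G}\,(\mathcal H(q)-\mathcal H_*)\big]\le\mathcal H(f_0)-\mathcal H_*+o(1).\tag{3.11}$$

If probability densities converge weakly in $L^{1+1/k}$ to a probability density, then they converge in our distance. The theorem of Guo and Rein therefore provides $\gamma>0$ such that $\mathcal H(f)\le\mathcal H_*+\gamma$ implies $\operatorname{dist}(f,\mathcal M)\le\delta/2$. All distances between probability measures are at most $2$. Hence

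$$\mathbb E\,\operatorname{dist}(q,\mathcal M)\le\frac\delta2+\frac2\gamma\big(\mathcal H(f_0)-\mathcal H_*\big)+o(1).$$

Finally, $\mathbb E\|\mu_N-q\|\le3K^{-1/2}$ by Lemma 3.2. This proves (1.10) with $\delta'=\gamma\delta/4$. ∎

## 4. Estimates in a symmetry sector

Here we prove Proposition 2.1. We omit $t$ from the notation.

Let $R\ge0$ be a bounded operator acting on the first $K$ particles, and let $\psi\in\mathfrak H_\lambda$. The operator $R^{1/2}$ commutes with the permutations of the other $N-K$ particles. By fact 1) of Section 2, $R^{1/2}\psi$ has only components of types $\mu\subset\lambda$ in those particles.

Let $A\ge0$ be trace class, with eigenvalues $a_1\ge a_2\ge\dots$. On each of these components, (2.1) gives

$$\sum_{i>K}A^{(i)}\le\sum_r\mu_ra_r\le\sum_r\lambda_ra_r.$$

Since $\Gamma_\lambda$ is symmetric, we conclude that

$$\operatorname{Tr}\Gamma_\lambda\,R\,A^{(K+1)}\le\frac1{N-K}\Big(\sum_r\lambda_ra_r\Big)\operatorname{Tr}\Gamma_\lambda R.\tag{4.1}$$

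Choose for $R$ the projection on $|z_1,\dots,z_K\rangle$. With $A=|z\rangle\langle z|$, (4.1) is the second inequality in (2.5).

For the first one, let $S\subset\mathbb R^6$ have measure $s$. If $s\ge s_0$ there is nothing to prove, since then $m_{f_0}(s)=1$. So assume $s<s_0$, and choose

$$A=\omega^{-1}\int_S|z\rangle\langle z|\,dz.$$

Then $0\le A\le\mathbf 1$ and $\operatorname{Tr}A=s/\omega$. Put

$$c_r=\min\{1,(s/\omega-r+1)_+\}.$$

These numbers have sum $s/\omega$ and vanish for $r>n_0$. Since $\lambda_r$ is non-increasing, $\sum\lambda_ra_r\le\sum\lambda_rc_r\le N$. By (4.1),

$$\int_Sq_K\le\frac1{N-K}\sum_r\lambda_rc_r\le\sum_rp_rc_r+\Delta_\lambda+\frac{2K}N.\tag{4.2}$$

Let $A'$ be the operator with eigenvalues $c_r$ in the eigenbasis of $\varrho$. The function $\langle z|A'|z\rangle$ takes values in $[0,1]$ and has integral $\omega\operatorname{Tr}A'=s$. Therefore

$$\sum_rp_rc_r=\operatorname{Tr}\varrho A'=\int f_0(z)\,\langle z|A'|z\rangle\,dz\le m_{f_0}(s).$$

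With (4.2), this proves (2.5).

It remains to prove (2.6). We freeze one particle and apply the Lieb–Thirring inequality to the others, as in the study of gravitating fermions [20]. For $y\in\mathbb R^3$ let $A_y$ be the negative part of the one-particle operator $-\frac{ah^2}2\Delta-w(\cdot-y)$. The Lieb–Thirring inequality states that

$$\operatorname{Tr}A_y\le C(ah^2)^{-3/2}\int w^{5/2}.\tag{4.3}$$

Let $\psi\in\mathfrak H_\lambda$ have finite kinetic energy. For almost every $y$, the function $\psi(y,\cdot)$ of the remaining $N-1$ variables has only components of types $\mu\subset\lambda$. On such functions, (2.1) gives

$$\sum_{i\ge2}\Big(-\frac{ah^2}2\Delta_i-w(x_i-y)\Big)\ge-\sum_{i\ge2}A_y^{(i)}\ge-\lambda_1\operatorname{Tr}A_y.$$

Integrate in $y$, average over the eigenvectors of $\Gamma_\lambda$, and use its symmetry. We obtain

$$a\,T_\lambda-\operatorname{Tr}\Gamma_\lambda\,w(x_1-x_2)\ge-\frac{C\lambda_1}{(N-1)h^3}\,a^{-3/2}\int w^{5/2}.$$

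Since $\lambda_1=N(2\pi h)^3\theta_\lambda$, this is (2.6). ∎

## 5. Optimality of the threshold

We now prove Theorem 1.4. The idea is that, for $Nh^6\to0$, the states in a typical sector are counted by Boltzmann's formula. The diagram then no longer obstructs an increase of entropy.

Here $e=(|x|^2+|v|^2)/2$, the operator $\hat e$ is the harmonic oscillator, and $H_N=\sum_i\hat e^{(i)}$. Let $\bar E=\int ef_*$ and $E_1=E_0+1$. Choose $c>0$ and $\beta\in\mathbb R$ so that

$$G=c\,e^{-\beta e(z)}\mathbf 1_{\{e<E_1\}}$$

has mass $1$ and energy $\bar E$. This density is the unique maximizer of the entropy $\mathcal S(f)=-\int f\log f$ among densities on $\{e<E_1\}$ with that mass and energy. Since $f_*$ vanishes for $e\ge E_0$, we have $\mathcal S(G)>\mathcal S(f_*)$.

**Energy shells.** Divide $[0,E_1)$ into $M$ intervals $I_a$ of length $\eta=E_1/M$. Let $S_a=\{e\in I_a\}$, and let $\mathfrak h_a$ be the spectral subspace of $\hat e$ for $I_a$. Its dimension is

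$$D_a=\frac{|S_a|+o(1)}\omega.$$

Put $u_a=\int_{S_a}f_*$ and $u'_a=\int_{S_a}G$, and define

$$\sigma(u)=\sum_au_a\log\frac{|S_a|}{u_a}.$$

By Jensen's inequality $\sigma(u')\ge\mathcal S(G)$, while $\sigma(u)\to\mathcal S(f_*)$ as $M\to\infty$. Fix $M$ so large that $\sigma(u')>\sigma(u)$.

For integers $n=(n_a)$ with sum $N$, let $\mathfrak K_n$ be the subspace with $n_a$ particles in $\mathfrak h_a$ for each $a$. Choose $n'$ with $n'/N\to u'$, and let

$$\mathcal N=\{n:\ |n_a/N-u_a|\le\tau\text{ for all }a\}.$$

We fix $\tau>0$ so small that, for large $N$, two properties hold:

- $\sigma(n'/N)-\sigma(n/N)$ is bounded below by a positive constant for $n\in\mathcal N$;
- $|H_N-N\bar E|\le3\eta N$ on $\mathfrak K_n$, for $n\in\mathcal N\cup\{n'\}$.

**Location of the initial state.** In the state $|z\rangle$, the observable $\hat e/h-3/2$ has the Poisson law with mean $e(z)/h$. Hence $\operatorname{Tr}\varrho\,\mathbf 1_{I_a}(\hat e)\to u_a$. Also, since $h\le N^{-1/6}$ for large $N$,

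$$N\operatorname{Tr}\varrho\,\mathbf 1_{[E_1,\infty)}(\hat e)\to0.$$

By the law of large numbers, $\varrho^{\otimes N}$ gives probability tending to $1$ to $\bigoplus_{n\in\mathcal N}\mathfrak K_n$.

Let $\ell=\lceil\sqrt N\,(Nh^6)^{-1/4}\rceil$, and let $\mathcal Y$ be the set of diagrams with at most $\ell$ rows and at most $\ell$ columns. We claim that $P(\mathcal Y)\to1$.

By (2.2), $\mathbb E\lambda_1\le Np_1+C\sqrt N\le C\sqrt N$, so $P(\lambda_1>\ell)\to0$. The number of rows of $\lambda$ is the length of the longest strictly decreasing subsequence of the word in fact 3) of Section 2. It is at least $\ell$ with probability at most $\binom N\ell/\ell!$, which tends to $0$. This proves the claim.

It follows that $\varrho^{\otimes N}$ gives probability tending to $1$ to the first of the two subspaces

$$\mathfrak K^{\rm in}=\bigoplus_{\lambda\in\mathcal Y}\bigoplus_{n\in\mathcal N}\mathfrak K_n\cap\mathfrak H_\lambda,\qquad\mathfrak K^{\rm out}=\bigoplus_{\lambda\in\mathcal Y}\mathfrak K_{n'}\cap\mathfrak H_\lambda.$$

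They are orthogonal, and both are invariant under $H_N$ and under permutations.

**Multiplicities.** Let $d_\lambda$ be the dimension of the irreducible representation $\lambda$. The space $\mathfrak K_n$ is induced from $\bigotimes_a\mathfrak h_a^{\otimes n_a}$. By the Littlewood–Richardson rule and the hook-content formula [18], the multiplicity of $\lambda$ in $\mathfrak K_n$ is

$$\mathrm{mult}(\lambda,n)=\sum_{(\mu^a)}c^\lambda_{(\mu^a)}\prod_a\frac{d_{\mu^a}}{n_a!}\prod_{(i,j)\in\mu^a}(D_a+j-i),\tag{5.1}$$

where $\mu^a$ runs over the diagrams with $n_a$ boxes. Only diagrams $\mu^a\subset\lambda$ contribute, and restriction to the subgroup $\prod_aS_{n_a}$ gives

$$\sum_{(\mu^a)}c^\lambda_{(\mu^a)}\prod_ad_{\mu^a}=d_\lambda.$$

For $\lambda\in\mathcal Y$ we have $|j-i|\le\ell$, and $\ell/D_a=O((Nh^6)^{1/4})\to0$. So Stirling's formula gives, uniformly in $\lambda\in\mathcal Y$ and in $n$,

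$$\log\mathrm{mult}(\lambda,n)=\log d_\lambda+N\big(1-\log(N\omega)\big)+N\sigma(n/N)+o(N).\tag{5.2}$$

The set $\mathcal N$ has at most $(N+1)^M$ elements. Hence, for large $N$ and all $\lambda\in\mathcal Y$,

$$\mathrm{mult}(\lambda,n')\ge\sum_{n\in\mathcal N}\mathrm{mult}(\lambda,n).$$

There is therefore an isometry $J:\mathfrak K^{\rm in}\to\mathfrak K^{\rm out}$ commuting with permutations. We extend it by zero.

**The perturbation.** Let $\Pi$ be the projection on $\mathfrak K^{\rm in}\oplus\mathfrak K^{\rm out}$, and set

$$B_N=(N\bar E-H_N)\,\Pi+\frac{\pi h}2\,(J+J^*).\tag{5.3}$$

Then $\|B_N\|\le3\eta N+\pi h$. On the range of $\Pi$ we have

$$H_N+B_N=N\bar E+\frac{\pi h}2(J+J^*).$$

So at time $1$ the evolution acts on $\mathfrak K^{\rm in}$ as $J$, up to a phase. With probability tending to $1$, the state $\Gamma(1)$ then has occupation numbers $n'$. In particular

$$\operatorname{Tr}\Gamma(1)\,\mathbf 1_{I_a}(\hat e^{(1)})\to u'_a.$$

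Let now $M\to\infty$ sufficiently slowly with $N$. Then $b\to0$, and the law of $\hat e^{(1)}$ in $\Gamma(1)$ converges to the law of $e$ under $G$.

For an eigenstate of $\hat e$ with eigenvalue $h(r+3/2)$, the Husimi law of $e/h$ is the Gamma law with parameter $r+3$. Off-diagonal terms do not contribute to this law. So the law of $e$ under $Q^1(1)$ has the same limit, and Theorem 1.4 is proved. ∎
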